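# An elementary proof of the smoothness in mixed characteristic (0,2) of integral models of hermitian orthogonal Shimura varieties of PEL type

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short proof of Vasiu's theorem that hermitian orthogonal Shimura varieties of PEL type have regular, formally smooth integral models in unramified mixed characteristic $(0,2)$. We bound the tangent spaces of the schematic closure in the Siegel moduli scheme by a computation with the Weil pairing on $4$-torsion. The proof uses no crystalline theory and no $p$-adic Hodge theory, and it applies to the closure itself, before normalization.

**MSC 2020**: 11G10, 11G18, 14G35, 14K10, 14L15.

**Key Words**: Shimura varieties, integral models, abelian schemes, finite group schemes, Weil pairings, and involutions.

## 1. Introduction

The goal of this paper is to reprove the Main Theorem of [16] by elementary means. We first recall its setting.

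Let $(W,\psi)$ be a symplectic space over $\mathbf Q$ and let $L\subset W$ be a lattice which is self-dual for $\psi$. We fix an injective map of Shimura pairs
$$f:(G,\mathcal X)\hookrightarrow(\mathbf{GSp}(W,\psi),\mathcal S)$$
whose target is the Siegel pair. Let $E\subset\mathbf C$ be the reflex field of $(G,\mathcal X)$, let $v$ be a prime of $E$ above $2$, and let $O_{(v)}\subset E$ be its valuation ring.

We write $L_{(2)}:=L\otimes\mathbf Z_{(2)}$. We denote by $G_{\mathbf Z_{(2)}}$ the closure of $G$ in $\mathbf{GSp}(L_{(2)},\psi)$, and we put $H_2:=G_{\mathbf Z_{(2)}}(\mathbf Z_2)$. Let $\mathcal B$ be the commutant of $G$ in $\mathrm{End}(L_{(2)})$. Adjunction with respect to $\psi$ defines a positive involution $b\mapsto b^*$ of $\mathcal B$. It preserves the order $\mathcal B_{\mathbf Z}:=\mathcal B\cap\mathrm{End}(L)$.

Throughout, $k$ is an algebraic closure of $\mathbf F_2$ and $\Lambda$ is its ring of Witt vectors.

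**1.1. The PEL setting.** Following [16, Subsect. 1.1], we call $(f,L,v,\mathcal B)$ a *hermitian orthogonal standard PEL situation* in mixed characteristic $(0,2)$ if five axioms hold:

**(i)** $\mathcal B\otimes\Lambda$ is a product of matrix algebras over $\Lambda$;

**(ii)** $\mathcal B\otimes\mathbf Q$ is simple;

**(iii)** $G$ is the identity component of the centralizer of $\mathcal B$ in $\mathbf{GSp}(W,\psi)$;

**(iv)** $G_{\mathbf Z_{(2)}}$ is a reductive group scheme;

**(v)** $G$ is not a torus and the type is (D), i.e., $\mathcal B\otimes\mathbf R$ is a product of matrix algebras over Hamilton's quaternions.

By (iv), $v$ is unramified over $2$, cf. [9, Cor. 4.7 (a)]. We fix embeddings $O_{(v)}\hookrightarrow\Lambda\hookrightarrow\mathbf C$ whose composite is the given inclusion.

For odd $l\ge3$, let $\mathcal M_l$ be the moduli scheme over $O_{(v)}$ of principally polarized abelian schemes $(A,\lambda)$ with a symplectic similitude structure $\eta:L/lL\xrightarrow{\sim}A[l]$. It is smooth and quasi-projective, cf. [11, Thm. 7.9] and [13, Thm. 2.4.1]. Let $\mathcal M:=\varprojlim\mathcal M_l$.

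Let $\mathrm{Sh}:=\mathrm{Sh}(G,\mathcal X)/H_2$, where $\mathrm{Sh}(G,\mathcal X)$ is the canonical model over $E$. The map $f$ realizes $\mathrm{Sh}$ as a closed subscheme of $\mathcal M_E$, cf. [1] and [5, Lem. 2.1.2]. We denote by $\mathcal N$ its schematic closure in $\mathcal M$ and by $\mathcal N^{\rm n}$ the normalization of $\mathcal N$.

Our first theorem is local and does not involve Shimura varieties. For a principally polarized abelian scheme $(A,\lambda)$, let $\dagger$ be the Rosati involution and let $e_N$ be the Weil pairing on $A[N]$. If $R$ is a local $\Lambda$-algebra with residue field $k$, then a derivation $\delta\in\mathrm{Der}_\Lambda(R,k)$ defines a homomorphism $R\to k[\varepsilon]$, $z\mapsto\bar z+\varepsilon\delta(z)$, where $\varepsilon^2=0$. For $A$ over $R$, let $A_\delta$ be the resulting abelian scheme over $k[\varepsilon]$. Thus $A_0$ is the constant deformation of $A_k$.

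**1.2. Basic Theorem.** *Let $R$ be a complete, noetherian, local $\Lambda$-algebra with residue field $k$, and let $(A,\lambda)$ be a principally polarized abelian scheme over $R$. Let $\Omega:=\mathrm{Lie}(A_k^{\rm t})^\vee$, where $A_k^{\rm t}$ is the dual of $A_k$; it is a left $\mathrm{End}(A)$-module. Then there exists a $k$-linear map $\delta\mapsto\kappa_\delta$ from $\mathrm{Der}_\Lambda(R,k)$ to the space of bilinear forms on $\Omega$ which has the following three properties:*

**(a)** *if $\kappa_\delta=0$, then the deformations $A_\delta$ and $A_0$ of $A_k$ are isomorphic;*

**(b)** *we have $\kappa_\delta(bu,w)=\kappa_\delta(u,b^\dagger w)$ for all $b\in\mathrm{End}(A)$ and $u,w\in\Omega$;*

**(c)** *if $R$ is flat over $\Lambda$, and if $\beta\in\mathrm{End}(A)$ is such that $\beta^\dagger=-\beta$ and the function $e_2(x,\beta x)$ on $A[2]$ equals $1$, then $\kappa_\delta(u,\beta u)=0$ for all $u\in\Omega$.*

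From this and a dimension count we obtain:

**1.3. Main Theorem.** *For every hermitian orthogonal standard PEL situation $(f,L,v,\mathcal B)$ in mixed characteristic $(0,2)$, the scheme $\mathcal N$ is regular and formally smooth over $O_{(v)}$. In particular $\mathcal N^{\rm n}=\mathcal N$, and so $\mathcal N^{\rm n}$ is regular and formally smooth over $O_{(v)}$.*

The form $\kappa_\delta$ plays the role of the Kodaira–Spencer class. For a symmetric form $\kappa$, property (b) gives only $2\kappa(u,\beta u)=0$. This is why the naive moduli problem of type (D) has tangent spaces which are too large in characteristic $2$, cf. [15, Subsect. 1.1].

Property (c) removes the factor $2$. To prove it we write $R=U/I$, with $U$ a power series ring. We show that the equation responsible for $2\kappa(u,\beta u)=0$ has the shape $a^2+2\gamma$ with $a\in I$. Flatness forces $\gamma\in I$, and the differential of the new equation $\gamma$ is $\delta\mapsto\kappa_\delta(u,\beta u)$.

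**1.4. Previous works.** Apart from type (D) at the prime $2$, the smoothness of unramified PEL moduli schemes is classical, cf. [6, Sect. 5].

The Main Theorem for $\mathcal N^{\rm n}$ is due to Vasiu. In [15] he treats $\mathcal N$ when $G_{\mathbf Z_2}$ is a split $\mathbf{GSO}_{2n}$, using crystalline Dieudonné theory, Faltings's deformation theory, the density of the ordinary locus, and results of Noot. In [16] he reduces to that case by constructing a relative PEL embedding.

Kim and Madapusi Pera [4] extended Kisin's method [5] to all Shimura varieties of abelian type with hyperspecial level at $2$. They use Breuil–Kisin modules and Lau's classification of $2$-divisible groups. Madapusi and Youcis [8] streamline that method by means of the stacks of apertures from prismatic theory. These results are much more general than ours. The equality $\mathcal N=\mathcal N^{\rm n}$ is not claimed as new either: see [15] for the split case and Xu's preprint [17] for Hodge type.

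We borrow the following ideas, but we use none of the smoothness results just listed.

- Smoothness is deduced from a bound on tangent spaces, as in [16, Thm. 5.1].
- The importance of the evenness of the relevant symmetric forms is explained in [15].
- Subsection 2.1 adapts to pairings Drinfeld's device of multiplying an arbitrary lift by a power of $p$, cf. [3, Sect. 1.1].
- Lemma 2.2 is a form of the computation with symmetric tensors modulo $2$ that is familiar from Steenrod squares.
- Lemma 5.1.1 is an observation of Xu [18], which we reprove.

We have not found Theorem 1.2 (c) or its proof in the literature.

Section 2 contains two lemmas and some standard facts on finite group schemes. Section 3 proves the Basic Theorem. Section 4 collects the linear algebra of type (D), and Section 5 proves the Main Theorem.

## 2. Finite group schemes

We write $\mathcal O(Z)$ for the ring of functions of an affine scheme $Z$. Formulas in points $x,y$ of group schemes are identities between functions, i.e., they hold for points with values in arbitrary algebras.

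**2.1. Fourth powers of lifts.** Let $S$ be a ring and let $J$ be an ideal with $J^2=0$ and $4J=0$. Let $\bar S:=S/J$. The binomial formula shows that in every commutative $S$-algebra
$$\varphi\equiv\varphi'\pmod J\quad\Longrightarrow\quad\varphi^4=\varphi'^4.\tag{1}$$

Let $X$ and $Y$ be finite, locally free, commutative group schemes over $S$ which are killed by $4$. Let $e:X_{\bar S}\times Y_{\bar S}\to\mathbf G_m$ be bimultiplicative; thus $e^4=1$. We lift $e$ to an arbitrary function $\varphi\in\mathcal O(X\times Y)$ and we define
$$o(X,Y,e):=\varphi^4-1\ \in\ J\,\mathcal O(X\times Y)=J\otimes_{\bar S}\mathcal O(X_{\bar S}\times Y_{\bar S}).$$

**2.1.1. Lemma.** *The function $o(X,Y,e)$ does not depend on $\varphi$, and it is additive in each variable. Its formation commutes with homomorphisms $(S,J)\to(S',J')$ of pairs as above, with pull-back by homomorphisms $X'\to X$ and $Y'\to Y$, and with the interchange of the two factors.*

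*Proof:* The independence is (1). The compatibilities follow, as each of the operations takes lifts to lifts. The functions $\varphi(x+x',y)$ and $\varphi(x,y)\varphi(x',y)$ are congruent modulo $J$. So (1) gives
$$1+o(x+x',y)=(1+o(x,y))(1+o(x',y))=1+o(x,y)+o(x',y).$$
The same argument applies to the second variable. $\square$

**2.2. Lemma.** *Let $U$ be a ring and let $C$ be a commutative $U$-algebra which is free as a module. Let $\Delta^*:C\otimes_UC\to C$ be the multiplication. Then for each symmetric tensor $h\in C\otimes_UC$ and each $U$-linear map $\ell:C\to U$ we have*
$$(\ell\otimes\ell)(h^2)\equiv\ell(\Delta^*h)^2\pmod{2U}.$$

*Proof:* Modulo $2$, both sides are additive in $h$. As $C$ is free, $h$ is a sum of tensors of the forms $\alpha\,c\otimes c$ and $c\otimes c'+c'\otimes c$, with $\alpha\in U$ and $c,c'\in C$. For the first form, both sides equal $\alpha^2\ell(c^2)^2$. For the second, the two sides are $2\ell(c^2)\ell(c'^2)+2\ell(cc')^2$ and $4\ell(cc')^2$. $\square$

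**2.3. Torsion of abelian schemes.** We recall three standard facts.

**(a)** The Weil pairings of a principally polarized abelian scheme are perfect and commute with base change. They satisfy
$$e_N(x,y)e_N(y,x)=1,\qquad e_N(bx,y)=e_N(x,b^\dagger y),\qquad e_{2N}(x,y)^2=e_N(2x,2y),$$
cf. [10, Sect. 20] and [12, Sect. 1].

**(b)** Let $A'$ and $A''$ be abelian schemes over $k[\varepsilon]$. The map $\mathrm{Hom}(A',A'')\to\mathrm{Hom}(A'_k,A''_k)$ is injective, and its image contains $2\,\mathrm{Hom}(A'_k,A''_k)$. This is Drinfeld's rigidity lemma, cf. [3, Lem. 1.1.3].

**(c)** Let $A_k$ be an abelian variety over $k$, and let $P\subset\mathcal O(A_k[4])$ be the space of additive functions. A function $p$ is additive if and only if $1+\varepsilon p$ is a character over $k[\varepsilon]$. Thus Cartier duality gives functorial identifications
$$P=\mathrm{Lie}(A_k^{\rm t}[4])=\mathrm{Lie}(A_k^{\rm t}).$$
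An endomorphism $b$ acts on $\Omega=P^\vee$ by the rule $(bu)(p)=u(p\circ b)$.

The biadditive functions on $A_k[4]\times A_k[4]$ are the elements of $P\otimes_kP$, and we identify them with the bilinear forms on $\Omega$. If a function $\kappa(x,y)$ corresponds to the form $\kappa(u,w)$, then $\kappa(bx,b'y)$ corresponds to $\kappa(bu,b'w)$.

## 3. Proof of the Basic Theorem

Let $\mathfrak m$ be the maximal ideal of $R$.

**3.1. The forms $\kappa_\delta$.** We apply Subsection 2.1 to $(S,J)=(k[\varepsilon],(\varepsilon))$ and to the pairing $e_4$ of $A_k$. We deform the first factor and keep the second one constant:
$$\varepsilon\,\kappa_\delta:=o(A_\delta[4],A_0[4],e_4).$$
By Lemma 2.1.1 and 2.3 (c), $\kappa_\delta$ is a bilinear form on $\Omega$.

The same construction can be made over the $k$-algebra $R/(\mathfrak m^2+2R)$, with the pull-back of $A$ in place of $A_\delta$. It gives an element of $\mathfrak m/(\mathfrak m^2+2R)\otimes_k\mathcal O(A_k[4]\times A_k[4])$. By base change, the image of this element under $\delta\otimes1$ is $\kappa_\delta$. Thus $\kappa_\delta$ is linear in $\delta$.

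Each $b\in\mathrm{End}(A)$ acts on both $A_\delta$ and $A_0$, and we have $e_4(bx,y)=e_4(x,b^\dagger y)$. So Lemma 2.1.1 gives the property 1.2 (b).

**3.2. Proof of 1.2 (a).** By 2.3 (b), multiplication by $2$ on $A_k$ lifts to a homomorphism $\Phi:A_\delta\to A_0$. Let $\varphi$ be a function on $A_\delta[4]\times A_0[4]$ which lifts $e_4$.

On $A_\delta[8]\times A_0[8]$ we consider the functions $\varphi(2x,2y)$ and $e_8(\Phi x,y)$, the second being formed with the Weil pairing of $A_0$. Both reduce to $e_8(x,y)^2$ modulo $\varepsilon$. From (1) we get
$$1+\varepsilon\kappa_\delta(2x,2y)=e_8(\Phi x,y)^4=e_2(\Phi(4x),4y).$$

We assume that $\kappa_\delta=0$. Multiplication by $4$ is faithfully flat from the $8$-torsion to the $2$-torsion, and $e_2$ is perfect. Therefore $\Phi$ kills $A_\delta[2]$, and so $\Phi=2\Phi'$ for some $\Phi':A_\delta\to A_0$. The homomorphism $\Phi'$ lifts the identity of $A_k$ and thus it is an isomorphism. $\square$

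**3.3. Dividing an equation by $2$.** We now assume the hypotheses of 1.2 (c), and we fix $\delta$ and $u\in\Omega$.

We write $R=U/I$ with $U=\Lambda[[t_1,\dots,t_s]]$. We choose a level $3$ structure on $A$. The Siegel moduli scheme over $\Lambda$ is smooth, so the homomorphism from its completed local ring to $R$ lifts to $U$. Thus $A$ lifts to an abelian scheme $\tilde A$ over $U$. The endomorphism $\beta$ need not lift.

Let $C:=\mathcal O(\tilde A[4])$; it is a finite, free $U$-algebra. We choose a $U$-linear map $\ell:C\to U$ whose reduction $\mathcal O(A_k[4])\to k$ restricts to $u$ on $P$.

We consider the pairing $e(x,y):=e_4(x,\beta y)$ on $A[4]$. From 2.3 (a) and the hypotheses on $\beta$ we get
$$e(y,x)=e_4(\beta x,y)^{-1}=e(x,y)\qquad\text{and}\qquad e(x,x)^2=e_2(2x,\beta(2x))=1.$$
In a basis of $C$, the function $e$ is given by a symmetric matrix over $R$. So we can lift it to a symmetric tensor $\varphi\in C\otimes_UC$.

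Let $h:=\varphi^2-1$. As $e(x,x)^2=1$, we have $\Delta^*h\in IC$ and therefore
$$a:=\ell(\Delta^*h)\in I.$$
We have $h^2\equiv\varphi^4-1$ modulo $2$. By Lemma 2.2, there exists $\gamma\in U$ such that
$$(\ell\otimes\ell)(\varphi^4-1)=a^2+2\gamma.\tag{2}$$
The left-hand side belongs to $I$ because $e^4=1$. Thus $2\gamma\in I$. As $R$ has no $2$-torsion, we conclude that
$$\gamma\in I.\tag{3}$$

**3.4. End of the proof of the Basic Theorem.** It remains to differentiate (2), and we do so modulo $4$.

Let $c_j\in\Lambda$ lift $\delta(t_j)$. Let $\partial:U\to R$ be the derivation $\sum_jc_j\,\partial/\partial t_j$ followed by reduction modulo $I$. Modulo $\mathfrak m$, it is the composite of $U\to R$ with $\delta$. So (3) implies that
$$\partial\gamma\in\mathfrak m.\tag{4}$$

Let $\bar S:=R/4R$, let $S:=\bar S[\varepsilon_1,\varepsilon_2]/(\varepsilon_1,\varepsilon_2)^2$, and let $J:=(\varepsilon_1,\varepsilon_2)$. For $i\in\{1,2\}$, let $X_i$ be the pull-back of $\tilde A[4]$ by the homomorphism
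$$U\to S,\qquad z\mapsto z+\varepsilon_i\,\partial z.$$
Both $X_1$ and $X_2$ lift $A[4]_{\bar S}$. Thus we can write
$$o(X_1,X_2,e)=\varepsilon_1K_1+\varepsilon_2K_2,\qquad K_1,K_2\in(C\otimes_UC)\otimes_U\bar S.$$
Let $\xi:=(\ell\otimes\ell)(K_1)\in\bar S$. We apply Lemma 2.1.1 to three base changes.

**(i)** *The map $S\to k[\varepsilon]$ which reduces $\bar S$ to $k$ and sends $(\varepsilon_1,\varepsilon_2)$ to $(\varepsilon,0)$.* It takes $X_1$ to $A_\delta[4]$ and $X_2$ to $A_0[4]$. As $\beta$ acts on $A_0$, the reduction of $K_1$ modulo $\mathfrak m$ is the function $\kappa_\delta(x,\beta y)$. Therefore the image of $\xi$ in $k$ is $\kappa_\delta(u,\beta u)$.

**(ii)** *The $\bar S$-automorphism of $S$ which interchanges $\varepsilon_1$ and $\varepsilon_2$.* It gives $o(X_2,X_1,e)=\varepsilon_2K_1+\varepsilon_1K_2$. As $e$ is symmetric, $o(X_2,X_1,e)$ is also obtained from $o(X_1,X_2,e)$ by interchanging the two factors. Thus $K_2(x,y)=K_1(y,x)$, and so $(\ell\otimes\ell)(K_2)=\xi$.

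**(iii)** *The $\bar S$-algebra map $S\to\bar S[\varepsilon]$ which sends both $\varepsilon_i$ to $\varepsilon$.* It takes both $X_i$ to the pull-back of $\tilde A[4]$ by $\theta:U\to\bar S[\varepsilon]$, $z\mapsto z+\varepsilon\,\partial z$. So the pull-back of $\varphi$ by $\theta$ can serve as the lift of $e$, and we get
$$(\varphi^4-1)\otimes1=\varepsilon(K_1+K_2)\quad\text{in }(C\otimes_UC)\otimes_{U,\theta}\bar S[\varepsilon].$$

We apply $\ell\otimes\ell$ to the last identity. By (2) and (ii), the result is $\theta(a^2+2\gamma)=2\varepsilon\xi$. As $a,\gamma\in I$, we have $\theta(a)^2=0$ and $\theta(\gamma)=\varepsilon\,\partial\gamma$. Hence
$$2\,\partial\gamma=2\xi\quad\text{in }R/4R.$$
As $2$ is not a zero divisor in $R$, this gives $\xi\equiv\partial\gamma$ modulo $2R$. From (4) and (i) we conclude that $\kappa_\delta(u,\beta u)=0$. $\square$

## 4. Basic properties of type (D)

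From now on the axioms 1.1 (i) to (v) are in force. We call $\beta$ *skew* if $\beta^*=-\beta$. We call a bilinear form $\kappa$ on a $\mathcal B$-module *balanced* if $\kappa(bu,w)=\kappa(u,b^*w)$ for all $b\in\mathcal B$.

**4.1. The algebra $\mathcal B$.** By 1.1 (ii) and (v), the center of $\mathcal B\otimes\mathbf Q$ is a totally real field $F$. Let $r:=[F:\mathbf Q]$. A positive involution preserves each simple factor of $\mathcal B\otimes\mathbf R$, and on each factor it is isomorphic to the quaternionic conjugate transpose, cf. [6, Sect. 2] and [14, Subsect. 2.1]. So $*$ fixes $F$, and on each simple factor of $\mathcal B\otimes\mathbf C$ it is the adjunction for an alternating form.

By 1.1 (i), we can write
$$\mathcal B\otimes\Lambda=\prod_{i=1}^r\mathrm{End}_\Lambda(E_i),$$
where the $E_i$ are free $\Lambda$-modules of the same rank $m$. By the Skolem–Noether theorem over the local ring $\Lambda$, the involution of the $i$-th factor is the adjunction for a perfect bilinear form $a_i$ on $E_i$. This form is alternating, as it is so over $\mathbf C$.

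Let $K$ be either $k$ or $\mathbf C$. Each finite dimensional $\mathcal B\otimes K$-module has the form $M=\bigoplus_iE_i\otimes_\Lambda M_i$, where the $M_i$ are $K$-vector spaces. A balanced form on $M$ is the same as a $\mathcal B\otimes K$-linear map $M\to M^\vee$, where $\mathcal B$ acts on $M^\vee$ through $*$. The $a_i$ identify $M^\vee$ with $\bigoplus_iE_i\otimes_\Lambda M_i^\vee$. By Schur's lemma, the balanced forms on $M$ are therefore the orthogonal sums
$$\bigoplus_{i=1}^ra_i\otimes\kappa_i,\qquad\text{with }\kappa_i\text{ a bilinear form on }M_i.\tag{5}$$

In particular, we have $(W\otimes\mathbf C,\psi)=\bigoplus_i(E_i\otimes V_i,\,a_i\otimes\psi_i)$, with each $\psi_i$ symmetric and non-degenerate. The $V_i$ have the same dimension, as $W$ is an $F$-vector space.

For each point of $\mathcal X$, the subspace $W^{0,-1}$ is Lagrangian and stable under $\mathcal B$. Thus
$$W^{0,-1}=\bigoplus_{i=1}^rE_i\otimes V_i^0,\qquad\dim V_i^0=n:=\tfrac12\dim V_i,\tag{6}$$
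with each $V_i^0$ isotropic in $V_i$. By 1.1 (iii), $G_{\mathbf C}$ is generated by the scalars and by $\prod_i\mathbf{SO}(V_i,\psi_i)$. So the compact dual of $\mathcal X$ is a product of $r$ varieties of maximal isotropic subspaces, and
$$\dim_{\mathbf C}\mathcal X=d:=\frac{rn(n-1)}2.$$

**4.2. Lemma.** *Let $K$ be either $k$ or $\mathbf C$, and let $M:=\bigoplus_iE_i\otimes_\Lambda K^n$. We consider the balanced forms $\kappa$ on $M$ such that $\kappa(u,\beta u)=0$ for all $u\in M$ and all skew $\beta\in\mathcal B_{\mathbf Z}$. They form a $K$-vector space of dimension at most $d$.*

*Proof:* As $\Lambda$ is flat over $\mathbf Z$, the skew elements of $\mathcal B_{\mathbf Z}$ span those of $\mathcal B\otimes\Lambda$. So the hypothesis holds for all skew $\beta\in\mathcal B\otimes\Lambda$.

We write $\kappa$ as in (5). We choose $z,z'\in E_i$ with $a_i(z,z')=1$, and we define $\beta\in\mathrm{End}_\Lambda(E_i)$ by $\beta(x):=a_i(x,z')z'$. We have
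$$a_i(x,\beta y)=a_i(x,z')\,a_i(y,z')=-a_i(\beta x,y).$$
Thus $\beta$ is skew and $a_i(z,\beta z)=1$. For $w\in K^n$ we get
$$\kappa_i(w,w)=\kappa(z\otimes w,\beta(z\otimes w))=0.$$
So each of the $r$ forms $\kappa_i$ is alternating, and the bound follows. $\square$

**4.3. Lemma.** *If $\beta\in\mathcal B_{\mathbf Z}$ is skew, then $\psi(x,\beta x)\in2\mathbf Z$ for all $x\in L$.*

*Proof:* The form $c(x,y):=\psi(x,\beta y)$ is symmetric, and $G_{\mathbf Z_{(2)}}$ multiplies it by the similitude character $\nu$. As $\Lambda$ is strictly henselian, the reductive group scheme $G_\Lambda$ has a split maximal torus $T$, cf. [2, Exp. XXII, Sect. 2]. The module $L\otimes\Lambda$ is the direct sum of its weight spaces $L_\chi$ under $T$. The form $c$ vanishes on $L_\chi\times L_\chi$ unless $2\chi=\nu$.

A Hodge cocharacter of $G_{\mathbf C}$ is conjugate to a cocharacter $\mu$ of $T_{\mathbf C}$. As $\psi$ pairs $W^{-1,0}$ with $W^{0,-1}$, we have $\langle\nu,\mu\rangle=\pm1$. So the equality $2\chi=\nu$ never holds.

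Therefore $L\otimes\Lambda$ has a basis of vectors which are isotropic for $c$. As $c$ is symmetric, for $x\in L$ we get $c(x,x)\in2\Lambda\cap\mathbf Z=2\mathbf Z$. $\square$

## 5. Proof of the Main Theorem

We first express $\mathcal N$ as a limit of schemes of finite type over which $\mathcal B_{\mathbf Z}$ acts on the universal abelian scheme. We then apply Sections 3 and 4 to these schemes.

**5.1. Finite levels.** Let $\mathcal P_l$ be the moduli functor of quadruples $(A,\lambda,\eta,\iota)$ of the following kind. The triple $(A,\lambda,\eta)$ is a point of $\mathcal M_l$, and $\iota:\mathcal B_{\mathbf Z}\to\mathrm{End}(A)$ is a ring homomorphism which takes $*$ to $\dagger$ and for which $\eta$ is $\mathcal B_{\mathbf Z}$-linear.

This functor is represented by a scheme which is finite over $\mathcal M_l$. This is the usual representability of endomorphism structures, which holds in all characteristics, cf. [6, Sect. 5] and [7, Subsect. 1.3.3].

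The linearity of $\eta$ is an open and closed condition. So for $l\mid l'$, the scheme $\mathcal P_{l'}$ is open and closed in $\mathcal P_l\times_{\mathcal M_l}\mathcal M_{l'}$, and thus it is finite and étale over $\mathcal P_l$. Let $\mathcal P:=\varprojlim\mathcal P_l$.

**5.1.1. Lemma.** *The forgetful morphism $\mathcal P\to\mathcal M$ is a closed embedding.*

*Proof:* The scheme $\mathcal P$ is an intersection of closed subschemes of $\mathcal P_3\times_{\mathcal M_3}\mathcal M$, and so it is finite over $\mathcal M$. An endomorphism of an abelian scheme is determined by its action on the torsion of odd order. Thus the level structures determine $\iota$, and $\mathcal P\to\mathcal M$ is a monomorphism. A finite monomorphism is a closed embedding. $\square$

**5.1.2. The schemes $\mathcal N_l$.** We recall the abelian variety $A$ attached to a point $[h,g]\in\mathrm{Sh}(\mathbf C)$, where $h\in\mathcal X$ and $g$ is a point of $G$ over the finite adèles, cf. [1, Sect. 4]. We have $H_1(A,\mathbf Q)=W$, with the Hodge structure $h$, and $H_1(A,\widehat{\mathbf Z})=g(L\otimes\widehat{\mathbf Z})$. The isomorphism
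$$g:L\otimes\widehat{\mathbf Z}\xrightarrow{\sim}H_1(A,\widehat{\mathbf Z})$$
takes $\psi$ to a unit multiple of the Weil pairing, and it induces the level structures.

As $h$ and $g$ commute with $\mathcal B_{\mathbf Z}$, this order acts on $A$ and the displayed isomorphism is $\mathcal B_{\mathbf Z}$-linear. So all complex points of $\mathrm{Sh}$ lie in $\mathcal P$. They are dense in the reduced scheme $\mathrm{Sh}$, and therefore Lemma 5.1.1 gives $\mathcal N\subset\mathcal P$.

Let $\mathcal N_l$ be the schematic image of $\mathrm{Sh}$ in $\mathcal P_l$. It is reduced, flat, and of finite type over $O_{(v)}$. As the transition morphisms are affine, we have $\mathcal N=\varprojlim\mathcal N_l$.

The morphism $\mathrm{Sh}\to\mathcal N_{l,E}$ is integral and dominant, and thus it is surjective. As $\mathrm{Sh}$ is a pro-étale cover of a smooth variety of pure dimension $d$, the scheme $\mathcal N_{l,E}$ has pure dimension $d$. By flatness, each irreducible component of the special fibre of $\mathcal N_l$ also has dimension $d$.

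**5.2. Proposition.** *Let $\mathcal A$ be the universal abelian scheme over $\mathcal N_{l,\Lambda}$. The following two properties hold:*

**(a)** *if $K$ is $k$ or $\mathbf C$ and $y\in\mathcal N_{l,\Lambda}(K)$, then the $\mathcal B\otimes K$-module $\Omega_y:=\mathrm{Lie}(\mathcal A_y^{\rm t})^\vee$ is isomorphic to $\bigoplus_iE_i\otimes_\Lambda K^n$;*

**(b)** *for each skew $\beta\in\mathcal B_{\mathbf Z}$, the function $e_2(x,\beta x)$ on $\mathcal A[2]$ equals $1$.*

*Proof:* Each complex point $y$ lifts to $\mathrm{Sh}(\mathbf C)$. For such a point we have $\Omega_y=W^{0,-1}$, and so (a) is (6).

The central idempotents of $\mathcal B\otimes\Lambda$ split the vector bundle $\mathrm{Lie}(\mathcal A^{\rm t})^\vee$ into $r$ direct summands. These have rank $mn$ on the generic fibre, which is dense, and thus they have rank $mn$ everywhere. This gives (a) for $K=k$.

The scheme $\mathcal A[2]$ is flat over $\Lambda$ and its generic fibre is reduced. So it suffices to check (b) at complex points. There it follows from Lemma 4.3 and the description of the Weil pairing in 5.1.2. $\square$

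**5.3. Theorem.** *The $O_{(v)}$-scheme $\mathcal N_l$ is smooth of pure relative dimension $d$.*

*Proof:* The scheme $\mathcal N_l$ is flat and its fibres have pure dimension $d$. So it suffices to show, for $K\in\{\mathbf C,k\}$, that the tangent space $\mathbf T_y$ of $\mathcal N_{l,K}$ at each $K$-valued point $y$ has dimension at most $d$. By Proposition 5.2 (a), it suffices to embed $\mathbf T_y$ into the space of forms on $\Omega_y$ considered in Lemma 4.2.

*The case $K=\mathbf C$.* This case is classical. The tangent space of the Siegel variety at $y$ consists of the linear maps $t:W^{0,-1}\to(W\otimes\mathbf C)/W^{0,-1}$ for which the form $\kappa(u,w):=\psi(tu,w)$ is symmetric. Endomorphisms lift in at most one way, so $\mathbf T_y$ embeds into this space. If $t\in\mathbf T_y$, then $t$ commutes with $\mathcal B$ and thus $\kappa$ is balanced. For skew $\beta$ we get
$$\kappa(u,\beta u)=\kappa(\beta u,u)=-\kappa(u,\beta u),$$
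and so $\kappa(u,\beta u)=0$.

*The case $K=k$.* Let $R$ be the completed local ring of $\mathcal N_{l,\Lambda}$ at $y$. It is flat over $\Lambda$, and we have $\mathbf T_y=\mathrm{Der}_\Lambda(R,k)$. We apply the Basic Theorem to $A:=\mathcal A_R$.

By 1.2 (b), each form $\kappa_\delta$ is balanced. By 1.2 (c) and Proposition 5.2 (b), we have $\kappa_\delta(u,\beta u)=0$ for all $u\in\Omega_y$ and all skew $\beta\in\mathcal B_{\mathbf Z}$.

If $\kappa_\delta=0$, then 1.2 (a) gives an isomorphism $A_\delta\xrightarrow{\sim}A_0$ which lifts the identity. It respects $\lambda$ and $\iota$ by the injectivity in 2.3 (b). It respects $\eta$ because the $l$-torsion is étale. So $\delta$ and $0$ define the same point of $\mathcal P_l(k[\varepsilon])$, i.e., $\delta=0$. Thus $\delta\mapsto\kappa_\delta$ is the required embedding. $\square$

**5.4. End of the proof of the Main Theorem.** For $l\mid l'$, the scheme $\mathcal N_{l'}$ is a closed subscheme of $\mathcal N_l\times_{\mathcal P_l}\mathcal P_{l'}$. By Theorem 5.3, both schemes are smooth over $O_{(v)}$ of pure relative dimension $d$. So this closed embedding is also open, and $\mathcal N_{l'}\to\mathcal N_l$ is finite and étale.

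Thus $\mathcal N=\varprojlim\mathcal N_l$ is a limit of finite, étale schemes over the smooth $O_{(v)}$-scheme $\mathcal N_3$. It is formally étale over $\mathcal N_3$, and therefore it is formally smooth over $O_{(v)}$.

Each local ring of $\mathcal N$ has the same strict henselization as a local ring of $\mathcal N_3$. By faithfully flat descent, it is noetherian and regular. In particular $\mathcal N$ is normal, and so $\mathcal N^{\rm n}=\mathcal N$. $\square$
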